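\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The hyperbolicity threshold of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the threshold $N(d)$, from which on the degree~$d$ Jensen polynomials of the partition function have only real zeros, is asymptotic to $\frac{6}{\pi^2}(d\log d)^2$, with explicit bounds on both sides for all $d\ge2$. We then find $N(d)$ up to an error of $1+o(1)$, and exactly for almost all~$d$. The proofs use the Rademacher series and a sum of squares bound for the critical values of its main term.

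\smallskip
\noindent \textbf{MSC classes:} 05A17, 11P82, 26C10
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A real polynomial is \emph{hyperbolic} if all its zeros are real. The \emph{Jensen polynomials} of the partition function $p(n)$ are
\[ J^{d,n}(z)\,=\,\sum_{j=0}^d\binom dj\,p(n+j)\,z^j. \]
Let $N(d)$ be the least integer such that $J^{d,n}$ is hyperbolic for all $n\ge N(d)$. The theorem of Nicolas~\cite{N} and of DeSalvo and Pak~\cite{DP}, that $p(n)$ is log-concave for $n>25$, says that $N(2)=25$. Chen, Jia and Wang~\cite{CJW} showed that $N(3)=94$, and Griffin, Ono, Rolen and Zagier~\cite{GORZ} proved that $N(d)$ is always finite. Larson and Wagner~\cite{LW} found that $N(4)=206$, $N(5)=381$ and
\[ N(d)\,\le\,(3d)^{24d}\,(50d)^{3d^2}. \]
To our knowledge this is the best general bound to date, although polynomial growth was predicted in~\cite{GORZ} (see Section~\ref{sec:final}).

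\begin{thm}\label{t:bounds}
Let $\Lambda=\log d+\frac32\log\log d$. For all $d\ge2$, we have
\[ \frac{6}{\pi^2}\,d^2\Lambda^2\,<\,N(d)\,<\,\frac{6}{\pi^2}\,d^2(\Lambda+4)^2. \]
In particular, $N(d)\sim\frac{6}{\pi^2}(d\log d)^2$ as $d\to\infty$.
\end{thm}

The reason behind the theorem is as follows. The first term of the Rademacher series has hyperbolic Jensen polynomials of every degree. The second term alternates in sign, and so it moves the graph of such a polynomial up or down, according to the parity of~$n$. Hyperbolicity is lost when this displacement exceeds a critical value of the opposite sign. The main point is a lower bound which holds for all critical values at once. The same argument settles the values of $N(d)$, $d\le32$, conjectured in~\cite{GORZ}; see Corollary~\ref{c:table}.

\smallskip

We turn to the exact position of the threshold. For $0<t\le\frac12$, let
\begin{align*}
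X_d(t)&=\frac{3d^2(1+t^2)^2(1-t^2)}{2\pi^2t^4}\,,\\
\Psi_d(t)&=d\left[\frac{2-(1+t^2)\sqrt{1-t^2}}{2t^2}-\log\frac{6d(1+t^2)^2}{\pi^2t^3}\right]
+\frac14\log\frac{64(1-t^2)^4}{(1+t^2)^2(4-3t^2+t^4)}+\frac{183t^2-16}{192\,d}\,.
\end{align*}
For $d\ge2$ the function $\Psi_d$ has a unique zero $t_d$, and $t_d^{-2}\sim2\log d$ (see Section~\ref{sec:threshold}). Write $\|\cdot\|$ for the distance to the nearest integer, and for $a\in\{0,1\}$ define
\begin{equation}\label{eq:nu}
\nu_a(d)\,=\,X_d(t_d)-\frac d2+\frac1{24}-\left(\frac{6}{t_d^2}+\frac{45}{2}\right)\left\|\frac{d\,t_d}{2\pi}+\frac d4+\frac{a+1}{2}\right\|^2 .
\end{equation}

\begin{thm}\label{t:sharp}
There is an absolute constant $K$ such that the following holds for all sufficiently large $d$ and all $n\ge0$, where $a=n\bmod 2$. The polynomial $J^{d,n}$ is hyperbolic if $n>\nu_a(d)+K/\sqrt{\log d}$, and is not hyperbolic if $n<\nu_a(d)-K/\sqrt{\log d}$. In particular,
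\[ \bigl|N(d)-\max\{\nu_0(d),\nu_1(d)\}\bigr|\,\le\,1+\frac{K}{\sqrt{\log d}}\,. \]
\end{thm}

\begin{thm}\label{t:exact}
For all $d$ outside a set of density zero, and all $n\ge0$, the polynomial $J^{d,n}$ is hyperbolic if and only if $n>\nu_a(d)$, where $a=n\bmod 2$.
\end{thm}

Note that the two thresholds differ by at most $(3+o(1))\log d$. Between them, hyperbolicity depends only on the parity of~$n$, just as log-concavity does for $n\le25$.

\smallskip

The paper is organized as follows. Section~\ref{sec:main} collects the properties of the main term, and Section~\ref{sec:crit} bounds its critical values. Theorem~\ref{t:bounds} is proved in Section~\ref{sec:bounds}. The more technical Section~\ref{sec:osc} gives the size of the smallest oscillations, which we use to prove Theorems~\ref{t:sharp} and~\ref{t:exact} in Sections~\ref{sec:threshold} and~\ref{sec:almost}. Section~\ref{sec:final} contains final remarks.

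\bigskip

\section{The main term}\label{sec:main}

\noindent
Throughout, $C=\pi\sqrt{2/3}$, $x=n-\frac1{24}$ and $\mu(x)=C\sqrt x$. We write $\mu$ for $\mu(x)$. Let $\chi(z)=\cosh z-\frac{\sinh z}{z}$. Rademacher's series~\cite{R} states that
\[ p(n)\,=\,\frac{1}{2\sqrt3\,x}\sum_{k=1}^\infty\frac{A_k(n)}{\sqrt k}\,\chi\Bigl(\frac\mu k\Bigr)\qquad\text{for all } n\ge1, \]
where $A_1(n)=1$, $A_2(n)=(-1)^n$ and $|A_k(n)|\le k$. Its first two terms are $f(x)$ and $(-1)^ng(x)$, where
\[ f(x)=\frac{\chi(C\sqrt x)}{2\sqrt3\,x}\,,\qquad g(x)=\frac{f(x/4)}{4\sqrt2}\,. \]
Define $\varepsilon_n$ by $p(n)=f(x)\bigl(1+(-1)^n\varepsilon_n\bigr)$.

\begin{lemma}\label{l:eps}
If $\mu\ge23$, then $\frac13e^{-\mu/2}\le\varepsilon_n\le e^{-\mu/2}$ and $|\varepsilon_nf(x)/g(x)-1|\le17e^{-\mu/6}$.
\end{lemma}

\begin{proof}
The function $\chi(z)/z^2$ has nonnegative Taylor coefficients. Hence
\[ \sum_{k\ge3}\sqrt k\,\chi(\mu/k)\,\le\,9\chi(\mu/3)\sum_{k\ge3}k^{-3/2}\,<\,12\chi(\mu/3). \]
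Next, $e^{-z}\chi(z)$ is increasing for $z>0$, since $\chi'-\chi=e^{-z}(e^{2z}-1-2z-2z^2)/(2z^2)$, and it lies between $\frac12(1-1/z)$ and~$\frac12$. Thus the terms with $k\ge3$ contribute at most $12\sqrt2\,e^{-\mu/6}g(x)$, and at most $12e^{-2\mu/3}f(x)\le0.26\,e^{-\mu/2}f(x)$. Also, $1-2/\mu\le\sqrt2\,e^{\mu/2}g(x)/f(x)\le1$. Both claims follow.
\end{proof}

The function $f$ is entire of order $\frac12$, and is a constant multiple of $x^{-3/4}I_{3/2}(C\sqrt x)$. The zeros of the Bessel function $J_{3/2}$ are real~\cite[\S15.25]{Wat}. The positive ones solve $\tan y=y$, so the $k$-th lies in $(k\pi,k\pi+\frac\pi2)$. Therefore,
\begin{equation}\label{eq:prod}
f(z)=f(0)\prod_{k\ge1}\Bigl(1+\frac z{r_k}\Bigr),\qquad\text{where}\quad \tfrac32k^2<r_k<\tfrac32\bigl(k+\tfrac12\bigr)^2 .
\end{equation}
For $Y>0$, let $v_k(Y)=(Y+r_k)^{-2}$ and $\delta(Y)^2=\sum_kv_k(Y)$. Comparison with integrals gives
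\begin{equation}\label{eq:sums}
\frac{f'(Y)}{f(Y)}=\sum_{k\ge1}\frac1{Y+r_k}\le\frac{C}{2\sqrt Y}\,,\qquad
\delta(Y)^2\le\frac{C^4}{4\mu(Y)^3}\,,\qquad
\sum_{k\ge i}v_k(Y)\ge\frac{\mu(Y)-4i-2}{4Y^2}\,.
\end{equation}
Denote by $e_k$ the elementary symmetric functions. The sequence $v=v(Y)$ decreases, so $k!\,e_k(v)\ge\prod_{i=1}^k\sum_{j\ge i}v_j$. Hence
\begin{equation}\label{eq:ek}
\left(\frac{\mu(Y)-4k-2}{4Y^2}\right)^{k}\le\,k!\,e_k(v)\,\le\,\delta(Y)^{2k},
\end{equation}
where the first inequality requires $\mu(Y)\ge4k+2$.

\begin{lemma}\label{l:lag}
Let
\[ L_k(Y)=\frac1{(2k)!}\sum_{j=-k}^k(-1)^j\binom{2k}{k+j}f(Y+j)f(Y-j). \]
If $k\,\delta(Y)\le1$, then
\[ \bigl(1-k^2\delta(Y)^2\bigr)\,e_k(v)\,\le\,L_k(Y)/f(Y)^2\,\le\,e_k(v). \]
\end{lemma}

\begin{proof}
Note that $(-1)^kL_k(Y)$ is the divided difference, at the points $-k,\ldots,k$, of
\begin{equation}\label{eq:ff}
f(Y+z)f(Y-z)=f(Y)^2\prod_{i\ge1}(1-v_iz^2).
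\end{equation}
The divided difference of $z^{2k+2m}$ is the complete symmetric function $h_m=h_m(1^2,\ldots,k^2)$, and lower powers contribute zero. Thus
\[ L_k(Y)=f(Y)^2\sum_{m\ge0}(-1)^me_{k+m}(v)\,h_m. \]
Since $(j+1)e_{j+1}\le e_1e_j$ and $h_{m+1}\le h_1h_m$, the ratio of consecutive terms is at most $\delta(Y)^2h_1/(k+1)\le k^2\delta(Y)^2$ in absolute value. The series alternates, and the result follows.
\end{proof}

It is convenient to reverse the Jensen polynomial. Let
\[ Q(w)=w^dJ^{d,n}(-1/w)=P(w)+(-1)^nG(w), \]
where
\[ P(w)=\sum_{j=0}^d(-1)^j\binom djf(x+j)\,w^{d-j},\qquad
G(w)=\sum_{j=0}^d\binom dj\varepsilon_{n+j}f(x+j)\,w^{d-j}. \]
By Lemma~\ref{l:eps}, the coefficients of $G$ are positive when $\mu\ge23$. That $P$ is hyperbolic is a case of a classical theorem of Laguerre. To locate its zeros we use the barrier method of Batson, Spielman and Srivastava~\cite{BSS}.

\begin{lemma}\label{l:zeros}
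For all $d\ge1$ and $x>0$, the zeros of $P$ lie in $(0,W]$, where $\log W=2d/x+C/\sqrt{2x}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:prod}, the polynomial $y^dP(1/y)/f(x)$ is the limit of those obtained from $(1-y)^d$ by applying the operators $1+c^{-1}y\frac{d}{dy}$ for $c=x+r_1,\,x+r_2,\ldots$ in turn. By Rolle's theorem for $y^cH(y)$, each operator takes a polynomial $H$ with only positive zeros $y_i$ to another such polynomial~$H_1$.

For $e^s<\min y_i$, the function $\Phi_H(s)=\sum_ie^s/(y_i-e^s)$ is increasing and convex. Call such an $s$ a \emph{barrier} for $H$ if $\Phi_H(s)\le x/2$. Suppose $s$ is a barrier for~$H$. Since $H_1=(1-\Phi_H/c)H$, the polynomial $H_1$ has no zeros in $(0,e^s]$, and $\Phi_{H_1}=\Phi_H+\Phi_H'/(c-\Phi_H)$. With $h=1/(c-x/2)$, convexity gives
\[ \Phi_{H_1}(s-h)\,\le\,\Phi_H(s-h)+h\,\Phi_H'(s-h)\,\le\,\Phi_H(s). \]
So $s-h$ is a barrier for $H_1$. Now $-\log(1+2d/x)$ is a barrier for $(1-y)^d$, and the sum of all steps $h$ is at most $C/\sqrt{2x}$ by~\eqref{eq:sums}.
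\end{proof}

\bigskip

\section{Critical values}\label{sec:crit}

\noindent
The next identity is of the type used by Muirhead and Jolliffe to prove Newton's inequalities (see~\cite[\S2.22]{HLP}). We include a proof.

\begin{lemma}\label{l:sos}
For variables $y_1,\ldots,y_m$, we have
\[ e_d^2-e_{d-1}e_{d+1}\,=\sum_{|A|\le d}\frac{|A|!\,(d-|A|)!}{(d+1)!}\,\Bigl(\prod_{i\in A}y_i^2\Bigr)\,e_{d-|A|}(y_i:i\notin A)^2, \]
where $A$ runs over subsets of $\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
Every monomial on either side has the form $\prod_{i\in U}y_i^2\prod_{i\in V}y_i$, with $U,V$ disjoint, $|U|=d-r$ and $|V|=2r$. Its coefficient on the left is $\binom{2r}{r}-\binom{2r}{r-1}=\binom{2r}r/(r+1)$. Its coefficient on the right is
\[ \binom{2r}{r}\sum_{A\subseteq U}\int_0^1(1-z)^{|A|}z^{d-|A|}\,dz\,=\,\binom{2r}r\int_0^1z^r\,dz.\qedhere \]
\end{proof}

\begin{prop}\label{p:crit}
Let $d\ge2$, and let $w,w'$ be critical points of $P$. Then
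\begin{align}
P(w)^2\,&\ge\,\frac{(d!)^2}{d+1}\,L_d(x+d),\label{eq:crit1}\\
P(w)^2+P(w')^2\,&\ge\,\frac{(d!)^2}{2d(d+1)}\,L_{d-1}(x+d-1)\,(w-w')^2.\label{eq:crit2}
\end{align}
\end{prop}

\begin{proof}
By homogeneity, we may rescale $f$ so that $f(x)=1$. By Lemma~\ref{l:zeros} in degree~$m$, there are real $y_1,\ldots,y_m$ with
\[ B_m(z):=\sum_{j=0}^m\binom mjf(x+j)\Bigl(-\frac zm\Bigr)^j=\prod_{i=1}^m(1+y_iz). \]
As $m\to\infty$, the coefficients of $B_m$ tend to those of $B(z)=\sum_jf(x+j)(-z)^j/j!$. Comparing coefficients in $B_m(iz)B_m(-iz)$, we obtain
\begin{equation}\label{eq:limit}
e_k(y_1^2,\ldots,y_m^2)\,\to\,L_k(x+k).
\end{equation}

Apply Lemma~\ref{l:sos} to the $2m$ real numbers $y_1,\ldots,y_m,\frac wm,\ldots,\frac wm$. Their $k$-th elementary symmetric function tends to the coefficient of $z^k$ in $e^{wz}B(z)$. This coefficient is $P(w)/d!$ for $k=d$, and $P'(w)/d!=0$ for $k=d-1$. So the left-hand side of the identity tends to $P(w)^2/(d!)^2$.

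All terms on the right-hand side are nonnegative. Keeping those with $A\subseteq\{1,\ldots,m\}$ and $|A|=d$, we get~\eqref{eq:crit1} from~\eqref{eq:limit}. Keeping instead those with $A\subseteq\{1,\ldots,m\}$ and $|A|=d-1$, we get the lower bound
\[ \frac1{d(d+1)}\sum_A\Bigl(\prod_{i\in A}y_i^2\Bigr)(w+c_A)^2, \]
where $c_A$ does not depend on~$w$. Add the same bound for $w'$, and use $(w+c_A)^2+(w'+c_A)^2\ge\frac12(w-w')^2$. This gives~\eqref{eq:crit2}.
\end{proof}

\begin{lemma}\label{l:signs}
If $P(w)Q(w)>0$ at every critical point $w$ of $P$, then $J^{d,n}$ is hyperbolic.
\end{lemma}

\begin{proof}
The hypothesis and Lemma~\ref{l:zeros} show that $P$ has $d$ simple positive zeros. Its signs at $0$, at the $d-1$ critical points, and at $+\infty$ therefore alternate. The polynomial $Q$ has the same signs at these $d+1$ places, so it has $d$ real zeros.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{t:bounds}}\label{sec:bounds}

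\noindent
For $2\le d\le5$, the theorem follows from the known values $25$, $94$, $206$, $381$. For $d\ge6$ we use two explicit criteria.

\begin{prop}\label{p:upper}
Let $d\ge6$ and $\ell=\mu/d$. If $\ell\ge12$ and $e^\ell\ge3d^2\ell^3$, then $J^{d,n}$ is hyperbolic.
\end{prop}

\begin{proof}
Since $x=d^2\ell^2/C^2$, we have $d/x<0.008$, $\log W<0.09$ and $d^2\delta(x+d)^2<0.01$. Let $w$ be a critical point of $P$, so that $0<w\le W$. By~\eqref{eq:sums}, we have $f(x+j)\le f(x)W^j$. Lemma~\ref{l:eps} now gives $0<G(w)\le e^{-\mu/2}f(x)(2W)^d$, and so
\[ \bigl(G(w)/f(x)\bigr)^{2/d}\,\le\,4W^2e^{-\ell}\,<\,\frac{5}{3d^2\ell^3}\,. \]
On the other hand, by~\eqref{eq:crit1}, Lemma~\ref{l:lag} and~\eqref{eq:ek},
\[ P(w)^2\,\ge\,\frac{0.99\,d!}{d+1}\,f(x)^2\left(\frac{\mu-4d-2}{4(x+d)^2}\right)^d. \]
Here $0.99\,d!/(d+1)\ge(d/3)^d$ by Stirling's formula, $\mu-4d-2\ge0.63\mu$, and $(x+d)^2\le1.02x^2$. Since $C^4>43$, we obtain
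\[ \bigl(|P(w)|/f(x)\bigr)^{2/d}\,\ge\,\frac{0.63\,C^4}{12.24\,d^2\ell^3}\,>\,\frac{2}{d^2\ell^3}\,. \]
Thus $|P(w)|>G(w)$, and Lemma~\ref{l:signs} applies.
\end{proof}

\begin{prop}\label{p:lower}
Let $k\ge3$, let $n+k$ be odd, and let $\ell=\mu(x+k)/(2k)$. If $\mu\ge23$, $\ell\ge5$ and $e^\ell\le k^2\ell^3$, then $J^{2k,n}$ is not hyperbolic.
\end{prop}

\begin{proof}
We first recall why hyperbolicity of $J=J^{2k,n}$ implies the \emph{Laguerre inequality}
\begin{equation}\label{eq:S}
S:=\sum_{j=0}^{2k}(-1)^{k+j}\binom{2k}{j}p(n+j)\,p(n+2k-j)\,\ge\,0.
\end{equation}
The sum $D(u)=\sum_j(-1)^jJ^{(j)}(z)J^{(2k-j)}(z+u)$ does not depend on~$z$. Taking $z=0$ and $z=-u$, we see that $D$ is an even polynomial of degree $2k$ with positive leading coefficient. If $D(u)=0$, then $J(z)$ and $J(z+u)$ are apolar. By Grace's theorem~\cite[Ch.~3]{RS}, every closed half-plane containing all zeros of the first contains a zero of the second. If $J$ is hyperbolic, this forces $u$ to be real. Hence $(2k)!\,S=(-1)^kD(0)\ge0$.

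Now let $Y=x+k$ and $\delta=\delta(Y)$. By~\eqref{eq:sums}, we have $k\delta^2\le C^4/(32k^2\ell^3)$, so $k^2\delta^2<0.1$. Substitute the definition of $\varepsilon_n$ into~\eqref{eq:S}. Since $n+k$ is odd, every term linear in the $\varepsilon$'s is negative. Half of these terms absorb the quadratic ones, and so
\[ S\,\le\,(2k)!\,L_k(Y)-\sum_{j=0}^{2k}\binom{2k}jf(x+j)f(x+2k-j)\,\varepsilon_{n+j}. \]
By~\eqref{eq:ff}, we have $f(x+j)f(x+2k-j)\ge0.9f(Y)^2$. By Lemma~\ref{l:eps} and the convexity of $e^{-\mu(x)/2}$, we have $\sum_j\binom{2k}j\varepsilon_{n+j}\ge\frac13\,4^ke^{-k\ell}$. Using Lemma~\ref{l:lag}, \eqref{eq:ek} and $(2k)!/k!\le\sqrt2\,(4k/e)^k$, we conclude that
\[ S\,\le\,4^ke^{-k\ell}f(Y)^2\Bigl[\sqrt2\,\bigl(k\delta^2e^{\ell-1}\bigr)^k-0.3\Bigr]. \]
Since $k\delta^2e^{\ell-1}\le C^4/(32e)<\frac12$ and $k\ge3$, this is negative.
\end{proof}

Differentiation of a polynomial, or of its reversal, preserves hyperbolicity. Therefore,
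\begin{equation}\label{eq:hered}
\text{if $J^{d,n}$ is hyperbolic, then so is $J^{d',n'}$ whenever $n\le n'\le n'+d'\le n+d$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bounds}]
Let $d\ge6$, so that $\log d>1.79$ and $\Lambda>2.66$. The number $\ell_0=2\Lambda+7.5$ satisfies $12<\ell_0\le5\log d+4.5<7.6\log d$. Hence
\[ e^{\ell_0}=e^{7.5}d^2(\log d)^3>3d^2\ell_0^3. \]
Since $e^\ell/\ell^3$ increases for $\ell>3$, Proposition~\ref{p:upper} applies whenever $\mu\ge d\ell_0$. Thus $N(d)\le\frac6{\pi^2}d^2(\Lambda+3.75)^2+2$, which gives the upper bound.

For the lower bound, let $k=\lfloor d/2\rfloor$ and $n_0=\frac6{\pi^2}d^2\Lambda^2$. Choose $n\in[n_0,n_0+2)$ with $n+k$ odd. Then $\mu\ge23$ and $2d\Lambda\le\mu(x+k)\le2d\Lambda+1$. In the notation of Proposition~\ref{p:lower}, we get $\ell\ge2\Lambda>5$ and
\[ k^2\ell^3\ge2d^2\Lambda^3,\qquad e^\ell\le e^\kappa d^2(\log d)^3,\qquad\text{where}\quad\kappa=\frac{2\Lambda+1}{d-1}\,. \]
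Note that $\kappa$ decreases with~$d$. For $d\ge15$ we have $e^\kappa<2$. For $6\le d\le14$ we have $e^\kappa<4$ and $\Lambda>1.4\log d$. In both cases $e^\ell\le k^2\ell^3$, so $J^{2k,n}$ is not hyperbolic. By~\eqref{eq:hered} neither is $J^{d,n}$, and $N(d)>n_0$.
\end{proof}

\begin{cor}\label{c:table}
The values of $N(d)$ for $d\le32$ conjectured in~\cite{GORZ} are correct. For example, $N(6)=610$, $N(8)=1269$, $N(16)=6917$ and $N(32)=35627$.
\end{cor}

\begin{proof}
These values were obtained in~\cite{GORZ} by testing all $n\le50000$, and are known for $d\le5$. For $6\le d\le32$ and $n>50000$, we have $\ell>17$ and $e^\ell/\ell^3>3\cdot32^2$. So Proposition~\ref{p:upper} covers all remaining~$n$.
\end{proof}

\bigskip

\section{Size of the oscillations}\label{sec:osc}

\noindent
In this section $d$ is large, all implied constants are absolute, and
\begin{equation}\label{eq:window}
\tfrac12(d\log d)^2\,\le\,n\,\le\,(d\log d)^2.
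\end{equation}
Let $X=x+d/2$, and define $t\in(0,\frac12)$ by $X=X_d(t)$. Then $t^{-2}\asymp\log d$ and $X\asymp d^2/t^4$. Put
\[ M=\mu(X)=\frac{d(1+t^2)\sqrt{1-t^2}}{t^2}\,,\qquad\tau=\frac{2t}{1-t^2}\,,\qquad R=\tau X=\frac{3d^2(1+t^2)^2}{\pi^2t^3}\,,\qquad\eta=\frac{t^3}{d}\,. \]
We parametrize $w>0$ by a real number $b$, as follows:
\[ w=e^\sigma,\qquad\sigma=\frac{d/t+b}{R}\,. \]
Denote by $\cF(b)$, $\cG(b)$ and $\cQ(b)$ the products of $w^{-d/2}$ with $P(w)$, $G(w)$ and $Q(w)$. Thus $\cQ=\cF+(-1)^n\cG$. Finally, let $\Gamma=2^dg(X)$.

\begin{lemma}\label{l:G}
We have $\cG(b)=\Gamma\,(1+O(\eta))$ for $|b|\le d$, and $G(w)=O(\Gamma)$ for $0<w\le W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sums}, for real $|z|\le d/2$ we have $\log g(X+z)=\log g(X)+\gamma z+O(t^6/d)$, where $\gamma=O(t^2/d)$ does not depend on~$z$. By Lemma~\ref{l:eps},
\[ \cG(b)=\Gamma\,\cosh^d\Bigl(\frac{\sigma-\gamma}2\Bigr)\,(1+O(\eta)). \]
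This is $\Gamma(1+O(\eta))$ when $\sigma=O(t^2/d)$, which holds for $|b|\le d$ and also for $w=W$. Since $G$ is increasing for $w>0$ and $W^{d/2}=O(1)$, both claims follow.
\end{proof}

\begin{lemma}\label{l:saddle}
There is a complex-valued function $Z(b)$, defined for $|b|\le d^{7/8}$, such that
\begin{equation}\label{eq:FZ}
\cF(b)=\re Z(b)+O\bigl(\eta\,|Z(b)|\bigr),\qquad\cF'(b)=\im Z(b)+O\Bigl(\frac{1+|b|}d\,|Z(b)|\Bigr).
\end{equation}
For $|b|\le10$, and with $s=b+\frac54t$, we have
\begin{equation}\label{eq:near}
\log\frac{|Z(b)|}{\Gamma}=\Psi_d(t)+\frac{(4+t^2)s^2}{16d}+O(\eta),\qquad\arg Z(b)=dt+\frac{\pi d}2-s+O(t^3).
\end{equation}
For $10\le|b|\le d^{7/8}$, we have
\begin{equation}\label{eq:mid}
\log\frac{|Z(b)|}{\Gamma}\ge\Psi_d(t)+\frac{b^2}{5d}\,.
\end{equation}
Moreover, $|Z(0)|\asymp d!\,d^{-1/2}R^{-d}\,|f(X+iR)|$.
\end{lemma}

\begin{proof}
By the residue theorem,
\[ \cF(b)=\frac{(-1)^dd!}{2\pi i}\oint\frac{f(X+z)\,e^{-\sigma z}}{\prod_{j=0}^d(z-j+d/2)}\,dz. \]
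Put $z=R\zeta$ with $\frac12\le|\zeta|\le2$, and $u=b/d$. Pairing $j$ with $d-j$ shows that the denominator is $z^{d+1}(1+O(d^3/R^2))$. By the definition of $f$,
\[ f(X+R\zeta)=f(X)\,h(\zeta)\,e^{M(\sqrt{1+\tau\zeta}-1)}\bigl(1+O(\tau/M)\bigr),\qquad\text{where}\quad h(\zeta)=\frac1{1+\tau\zeta}\,. \]
Both errors are $O(\eta)$. Hence
\begin{equation}\label{eq:int}
\cF(b)=\frac{(-1)^dd!\,f(X)}{2\pi i\,R^d}\oint h(\zeta)\,e^{d\phi(\zeta)}\,(1+O(\eta))\,\frac{d\zeta}\zeta\,,
\end{equation}
where
\[ \phi(\zeta)=\frac Md\bigl(\sqrt{1+\tau\zeta}-1\bigr)-\Bigl(\frac1t+u\Bigr)\zeta-\log\zeta. \]
The same formula holds for $\cF'(b)$, with an extra factor $-\zeta$ in the integrand.

The function $\phi$ depends only on $(t,u,\zeta)$. It is analytic at $t=0$, where it equals $-\zeta^2/2-u\zeta-\log\zeta$. For $t=u=0$ it has a simple saddle point at~$i$, and on the upper half of the unit circle $\re\phi(e^{i\theta})=-\frac12\cos2\theta$ has a unique, nondegenerate maximum there. So for small $t$ and $u$ there is a saddle point $\zeta_u$ near~$i$, analytic in $(t,u)$. By continuity, it is the unique maximum of $\re\phi$ on the upper half of the circle $|\zeta|=|\zeta_u|$, and is uniformly nondegenerate. We integrate over this circle.

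Let $\vartheta=\zeta\frac d{d\zeta}$, and denote by $\phi_k$ and $\alpha_k$ the values of $\vartheta^k\phi$ and $\vartheta^kh/h$ at~$\zeta_u$. Define
\[ Z(b)=\frac{2(-1)^dd!\,f(X)}{R^d}\cdot\frac{h(\zeta_u)\,e^{d\phi(\zeta_u)+c/d}}{\sqrt{2\pi d\,\phi_2}}\,,\qquad
c=-\frac{\alpha_2}{2\phi_2}+\frac{\alpha_1\phi_3}{2\phi_2^2}+\frac{\phi_4}{8\phi_2^2}-\frac{5\phi_3^2}{24\phi_2^3}\,. \]
Omit the $O(\eta)$ in~\eqref{eq:int} for the moment. By Laplace's method with one correction term, the upper half of the circle contributes $\frac12Z(b)(1+O(d^{-2}))$, and the lower half contributes the conjugate. The corresponding integral of absolute values is $O(|Z(b)|)$, so the omitted term contributes $O(\eta|Z(b)|)$. In the same way, $\cF'(b)=-\re(\zeta_uZ(b))+O(|Z(b)|/d)$.

Now take $u=0$. Since $\sqrt{1+i\tau}=(1+it)/\sqrt{1-t^2}$, direct substitution shows that $\zeta_0=i$ for every~$t$. Thus $\zeta_u=i+O(|b|/d)$, which proves~\eqref{eq:FZ}. Further,
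\begin{equation}\label{eq:values}
\phi(i)=1+\frac1{t^2}-\frac Md+it-\frac{i\pi}2\,,\qquad h(i)=\frac{1-t^2}{(1+it)^2}\,.
\end{equation}
To compute the derivatives, let
\[ E=-\frac{M\tau^2}{4d}\,\frac{\zeta^2}{(1+\tau\zeta)^{3/2}}\,,\qquad\rho=\frac{\tau\zeta}{1+\tau\zeta}\,. \]
Then $\vartheta^2\phi=\vartheta\phi+1+E$, $\vartheta E=(2-\frac32\rho)E$, $\vartheta\rho=\rho(1-\rho)$ and $\vartheta h=-\rho h$. At a saddle point this gives $\phi_2=1+E$, $\phi_3=\phi_2+\vartheta E$ and $\phi_4=\phi_3+\vartheta^2E$. At $\zeta=i$ we have $E=(1-it)/(1+it)^2$ and $\rho=2it/(1+it)^2$. Therefore,
\begin{equation}\label{eq:phi2}
\phi_2=\frac{2-t^2+it}{(1+it)^2}\,,
\end{equation}
and, up to errors $O(t^3)$,
\begin{gather*}
\phi_2=2-3it-5t^2,\qquad\phi_3=4-12it-30t^2,\qquad\phi_4=8-39it-140t^2,\\
\alpha_1=-2it-4t^2,\qquad\alpha_2=-2it-12t^2,\qquad c=-\tfrac16-\tfrac{11}{32}\,it+\tfrac{11}{32}\,t^2.
\end{gather*}
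Combine~\eqref{eq:values} and~\eqref{eq:phi2} with
\[ d!=\sqrt{2\pi d}\,\Bigl(\frac de\Bigr)^de^{1/(12d)+O(\eta)}\qquad\text{and}\qquad\frac{f(X)}{g(X)}=\sqrt2\,e^{M/2+t^2/d+O(\eta)}. \]
We obtain the last assertion of the lemma, as well as
\begin{equation}\label{eq:Z0}
\log\frac{|Z(0)|}\Gamma=\Psi_d(t)+\frac{25t^2}{64d}+O(\eta),\qquad\arg Z(0)=dt+\frac{\pi d}2-\frac54t+O(t^3).
\end{equation}

It remains to vary~$u$. The saddle point equation gives $\frac d{du}\phi(\zeta_u)=-\zeta_u$ and $\frac d{du}\log\zeta_u=\zeta_u/\phi_2$. Along the curve of saddle points, the derivative of $\phi_2=1+E$ with respect to $\log\zeta_u$ is $\phi_3-\phi_2$. By Taylor's formula, with all coefficients taken at $u=0$,
\[ \log\frac{Z(b)}{Z(0)}=-ib+\frac{b^2}{2d\phi_2}+\frac{ib}{d\phi_2}\Bigl(\alpha_1-\frac{\phi_3-\phi_2}{2\phi_2}\Bigr)+O\Bigl(\frac{|b|+|b|^3}{d^2}\Bigr). \]
The real parts of the second and third terms are $(4+t^2+O(t^3))\,b^2/(16d)$ and $(5t+O(t^3))\,b/(8d)$. Together with~\eqref{eq:Z0}, this proves~\eqref{eq:near} and~\eqref{eq:mid}.
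\end{proof}

The remaining critical points are handled by~\eqref{eq:crit2}, so no asymptotics are needed near the extreme zeros of~$P$.

\begin{lemma}\label{l:far}
If $w$ is a critical point of $P$ with $|b|>d^{7/8}$, then $|P(w)|\gg d^{1/8}|Z(0)|$.
\end{lemma}

\begin{proof}
Let $Y=x+d-1\ge X$ and $v=v(Y)$. By~\eqref{eq:prod}, the numbers
\[ \pi_k=e_k(v)\,R^{2k}\,\frac{f(Y)^2}{|f(Y+iR)|^2}\qquad(k\ge0) \]
form the distribution of a sum of independent Bernoulli variables, with parameters $v_jR^2/(1+v_jR^2)\le\tau^2$. Its mean is
\[ \re\frac{iR\,f'(Y+iR)}{f(Y+iR)}=\re\frac{iRC}{2\sqrt{X+iR}}+O(t)=d+O(t), \]
so its variance $V$ satisfies $V\asymp d$. The local limit theorem for such sums states that $\sqrt V\pi_k$ differs by $O(V^{-1/2})$ from the standard normal density at $(k-\text{mean})/\sqrt V$, with an absolute implied constant (see~\cite{P}). Hence $\pi_{d-1}\gg d^{-1/2}$. Also, $|f(Y+iR)|\ge|f(X+iR)|$ by~\eqref{eq:prod}. By Lemma~\ref{l:lag} and the last assertion of Lemma~\ref{l:saddle},
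\[ (d!)^2L_{d-1}(Y)\,\gg\,(d!)^2d^{-1/2}R^{2-2d}\,|f(X+iR)|^2\,\gg\,d^{1/2}R^2\,|Z(0)|^2. \]

By~\eqref{eq:FZ} and~\eqref{eq:near}, the function $\cF$ has at least two zeros in $[-10,10]$. Between them lies a critical point $w'$ of~$P$. It satisfies $P(w')=O(|Z(0)|)$ and $|w-w'|\gg d^{7/8}/R$. Now~\eqref{eq:crit2} gives $P(w)^2+P(w')^2\gg d^{1/4}|Z(0)|^2$, and the result follows.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{t:sharp}}\label{sec:threshold}

\noindent
We keep the notation of Section~\ref{sec:osc}. Let $a=n\bmod2$, and
\[ s_a=2\pi\left\|\frac{dt}{2\pi}+\frac d4+\frac{a+1}2\right\|,\qquad\Omega=\Psi_d(t)+\frac{(4+t^2)\,s_a^2}{16d}\,. \]
Thus $s_a$ is the least $|s|$ for which $dt+\pi d/2-s\equiv(n+1)\pi$ modulo~$2\pi$. Note that $0\le\Omega-\Psi_d(t)\le3/d$.

\begin{prop}\label{p:omega}
There is an absolute constant $K_0$ such that, for large $d$ and for $n$ in the range~\eqref{eq:window}, the polynomial $J^{d,n}$ is hyperbolic if $\Omega>K_0\eta$, and is not hyperbolic if $\Omega<-K_0\eta$.
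\end{prop}

\begin{proof}
Suppose $\Omega>K_0\eta$. We check the hypothesis of Lemma~\ref{l:signs} at a critical point $w$ of~$P$. If $(-1)^nP(w)>0$, it holds because $G(w)>0$. So assume $(-1)^nP(w)\le0$. It suffices to show that $|P(w)|>G(w)$.

Since $\Psi_d(t)>-3/d$, we have $|Z(0)|\gg\Gamma$. So for $|b|>d^{7/8}$ the claim follows from Lemmas~\ref{l:G} and~\ref{l:far}. Let $|b|\le d^{7/8}$. The equation $P'(w)=0$ reads $\cF'(b)=-\frac d{2R}\cF(b)$, and $d/R=O(\eta)$. By~\eqref{eq:FZ}, we get $\im Z(b)=O((1+|b|)|Z(b)|/d)$, and so
\[ \log|\cF(b)|=\log|Z(b)|+O(\eta+b^2/d^2). \]
If $|b|\ge10$, then~\eqref{eq:mid} gives $\log(|\cF(b)|/\Gamma)\ge\Omega+10/d$. If $|b|\le10$, then $\arg Z(b)\equiv(n+1)\pi+O(1/d)$ modulo~$2\pi$. By~\eqref{eq:near}, this forces $|s|\ge s_a-O(t^3)$, and so $\log(|\cF(b)|/\Gamma)\ge\Omega-O(\eta)$. In both cases $|\cF(b)|>\cG(b)$ by Lemma~\ref{l:G}, provided $K_0$ is large.

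\smallskip

Now suppose $\Omega<-K_0\eta$. Choose $b_0$ so that $s_0=b_0+\frac54t$ satisfies $|s_0|=s_a$ and $dt+\pi d/2-s_0\equiv(n+1)\pi$ modulo~$2\pi$. On the interval $I=[b_0-\pi,b_0+\pi]$, Lemma~\ref{l:saddle} gives
\[ (-1)^{n+1}\cF(b)=|Z(b)|\,\bigl(\cos\theta+O(\eta)\bigr),\qquad\log\frac{|Z(b)|}\Gamma=\Omega+O\Bigl(\frac{|\theta|}d+\eta\Bigr), \]
where $\theta=b_0-b+O(t^3)$. Since $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le4$, we obtain
\[ (-1)^{n+1}\cF(b)\,\le\,\Gamma e^{\Omega+O(\eta)}\,<\,\cG(b), \]
provided $K_0$ is large. Thus $(-1)^n\cQ=\cG+(-1)^n\cF$ is positive on~$I$.

The function $(-1)^n\cF$ is negative at $b_0$ and positive at $b_0\pm\pi$. The function $\cG$ is a positive combination of exponentials, so it is log-convex. Therefore,
\[ \cQ(b_0)^2\,<\,\cG(b_0)^2\,\le\,\cG(b_0-\pi)\,\cG(b_0+\pi)\,<\,\cQ(b_0-\pi)\,\cQ(b_0+\pi). \]
If $J^{d,n}$ were hyperbolic, then $Q$ would have $d$ positive zeros $e^{\sigma_j}$, and $\cQ$ would be a constant multiple of $\prod_j\sinh\frac{\sigma-\sigma_j}2$. Then $\log|\cQ|$ would be concave on~$I$, a contradiction.
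\end{proof}

Let us now examine $\Psi_d$ on $(0,\frac12]$. The function $X=X_d(t)$ is decreasing. The derivative of the square bracket in the definition of $\Psi_d$, with respect to $\log X$, equals
\[ \frac{1+t^2}{2t^2}-\frac{(1+t^2)\sqrt{1-t^2}}{4t^2}-1\,\ge\,\frac14\,. \]
The sum of the other two terms decreases with~$t$, and its derivative with respect to $\log X$ is $O(t^2)$. So for $d\ge2$ the function $\Psi_d$ decreases from $+\infty$ to $\Psi_d(\frac12)<0$, and $t_d$ is well defined. The equation $\Psi_d(t_d)=0$ gives $t_d^{-2}\sim2\log d$, so $X_d(t_d)\sim\frac6{\pi^2}(d\log d)^2$. In the range~\eqref{eq:window}, the same calculation gives
\begin{equation}\label{eq:slope}
\frac{\partial\Psi_d}{\partial X}=\frac{\pi^2t^2}{6d}\Bigl(1-\frac72t^2+O(t^4)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Fix $a$, and regard $\Omega$ as a function of a real variable $n$ in the range~\eqref{eq:window}. The second term of $\Omega$ has Lipschitz constant $O(t/X)=O(t^5/d^2)$. By~\eqref{eq:slope}, the function $\Omega$ is increasing, with slope $\asymp t^2/d$. At $n=\nu_a(d)$, we have
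\[ X=X_d(t_d)-\Bigl(\frac6{t_d^2}+\frac{45}2\Bigr)\frac{s_a(t_d)^2}{4\pi^2}\,. \]
By~\eqref{eq:slope} again, at this point $\Psi_d(t)=-(4+t_d^2+O(t^4))\,s_a(t_d)^2/(16d)$, and so $\Omega=O(t^4/d)$. Hence for $|n-\nu_a(d)|>K/\sqrt{\log d}$, with $K$ large, $\Omega$ has the sign of $n-\nu_a(d)$ and $|\Omega|>K_0\eta$. By Proposition~\ref{p:omega}, this proves the theorem in the range~\eqref{eq:window}.

For $n>(d\log d)^2$ we use Theorem~\ref{t:bounds}. Suppose that $n_1\le n<\frac12(d\log d)^2$, where $n_1$ is a large fixed integer. Let $d'=d'(n)\le d$ be the least integer with $n\le0.55\,(d'\log d')^2$. Then $n$ lies in the range~\eqref{eq:window} for~$d'$, and $n<\nu_a(d')-1$ because $0.55<6/\pi^2$. So $J^{d',n}$ is not hyperbolic, and by~\eqref{eq:hered} neither is~$J^{d,n}$. Finally, for $n<n_1$ and $d\ge n_1+d'(n_1)$, apply~\eqref{eq:hered} to $J^{d'(n_1),n_1}$.

The bound on $N(d)$ follows, since $N(d)-1$ is the largest $n$ for which hyperbolicity fails, and every half-open interval of length~$2$ contains an integer of each parity.
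\end{proof}

\bigskip

\section{Almost all degrees}\label{sec:almost}

\noindent
By the next lemma, the integers $d$ with $\|\nu_0(d)\|\le K/\sqrt{\log d}$ or $\|\nu_1(d)\|\le K/\sqrt{\log d}$ have density zero. So Theorem~\ref{t:exact} follows from Theorem~\ref{t:sharp}.

\begin{lemma}
For each $a\in\{0,1\}$, the sequence $\nu_a(d)$ is equidistributed modulo~$1$.
\end{lemma}

\begin{proof}
Regard $d$ as a real variable, and let $V=t_d^{-2}$. The equation $\Psi_d(t_d)=0$ has the form
\[ \frac V2-\frac32\log V+\beta_0(1/V)+\frac{\beta_1(1/V)}d+\frac{\beta_2(1/V)}{d^2}=\log d, \]
with $\beta_0,\beta_1,\beta_2$ analytic at~$0$. Implicit differentiation gives $V'\sim2/d$, $V''\sim-2/d^2$ and $V'''\sim4/d^3$. Write~\eqref{eq:nu} as $\nu_a=A-\lambda\|\theta\|^2$, where
\[ A=\frac{3d^2}{2\pi^2}\Bigl(V^2+V-1-\frac1V\Bigr)-\frac d2+\frac1{24}\,,\qquad\lambda=6V+\frac{45}2\,,\qquad\theta=\frac d{2\pi\sqrt V}+\frac d4+\frac{a+1}2\,. \]
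Then $A'''\sim24\log d/(\pi^2d)$, $\theta'''=O(d^{-2})$ and $\lambda'=O(1/d)$.

Let $\mathrm e(y)=e^{2\pi iy}$, and fix an integer $h\ne0$; implied constants may now depend on~$h$. By Weyl's criterion, it suffices to show that the sum of $\mathrm e(h\nu_a(d))$ over any subinterval of $[D,2D]$ is $o(D)$. Split this subinterval into $O(\log D)$ intervals $I$ of length at most $D/\log D$. On each $I$, replace $\lambda$ by one of its values~$\lambda_I$. This changes every term by $O(1/\log D)$.

The periodic function $\mathrm e(-h\lambda_I\|y\|^2)$ is continuous, and its derivative has variation $O(\log^2D)$ over a period. So its $k$-th Fourier coefficient is $O(\log^2D/(1+k^2))$. Truncating the Fourier series at $|k|\le\log^3D$ again changes every term by $O(1/\log D)$.

We are left with a combination of $(\log D)^{O(1)}$ sums $\sum_{d\in I}\mathrm e(hA+k\theta)$, with bounded coefficients. Each phase has third derivative of size $\asymp\kappa:=\log D/D$. By van der Corput's estimate~\cite[Thm~5.11]{T}, each sum is $O(D\kappa^{1/6}+D^{1/2}\kappa^{-1/6})=D^{5/6+o(1)}$. The total is $o(D)$, as desired.
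\end{proof}

\bigskip

\section{Final remarks}\label{sec:final}

\subsection{The growth of $N(d)$}
It was observed in~\cite{GORZ} that the computed values of $N(d)$ are close to $10\,d^2\log d$. Theorem~\ref{t:bounds} confirms the polynomial growth expected there, but shows that the true order has a second logarithm. Expanding $t_d$ in Theorem~\ref{t:sharp}, we get
\[ N(d)=\frac6{\pi^2}\,d^2\Bigl(\log d+\frac32\log\log d+\frac12\log\frac{288\,e}{\pi^4}+o(1)\Bigr)^2, \]
where the constant term in the parentheses is $1.04\ldots$

\subsection{Historical background}
The arguments in~\cite{DP,CJW,LW} treat all of the Rademacher series beyond its leading part as an error. Those in~\cite{GORZ,LW} then compare $J^{d,n}$ with a Hermite polynomial. Near the threshold this comparison is not accurate enough for Theorem~\ref{t:sharp}: the phase $dt$ in~\eqref{eq:near} tends to infinity, and has no counterpart for Hermite polynomials.

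The competition between the first two Rademacher terms appears in Odlyzko's work~\cite{O} on the $k$-th differences of $p(n)$, which are positive from a threshold asymptotic to $\frac6{\pi^2}(k\log k)^2$. That result concerns the sign of $J^{k,n}$ at the single point~$-1$, and does not address hyperbolicity.

The inequalities~\eqref{eq:S} were proved for each fixed $k$ and large $n$ by Wagner~\cite{Wag}. Banerjee, Bringmann and Rolen~\cite{BBR} study these and many related inequalities, again for fixed order. For the Riemann $\xi$-function, Holland~\cite{H} obtained a polynomial range of hyperbolicity by comparing signs at the critical points of a hyperbolic model, as in Lemma~\ref{l:signs}. The model and the estimates used there are different from ours.

\subsection{Numerical values}
Our proofs rely on computer calculations only through the quoted values of $N(2),\ldots,N(5)$ and, in Corollary~\ref{c:table}, through the computation reported in~\cite{GORZ}. We did not repeat these calculations.

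As an illustration, for $d=8$, $16$ and $32$ the quantity $\max\{\nu_0(d),\nu_1(d)\}$ is approximately $1269.3$, $6918.0$ and $35626.3$, while $N(d)$ equals $1269$, $6917$ and $35627$.

\subsection{The exceptional degrees}
We have not computed the constant $K$ in Theorem~\ref{t:sharp}, nor the degree from which that theorem applies. For large $d$, it leaves at most two values of $n$ undecided, and does so only when $\nu_0(d)$ or $\nu_1(d)$ is close to an integer. More terms in Lemma~\ref{l:saddle} should shrink this exceptional set. Removing it altogether seems to require a lower bound on the distance from the thresholds to the integers, which we do not have.

\vskip.8cm

\end{document}
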